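\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Jones polynomials and the factorization of $q$-rational numbers}
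\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle two conjectures of Kogiso, Miyamoto, Ren, Wakui and Yanagawa on the denominator $\cals_{r/p}(q)$ of a $q$-deformed rational number, where $p$ is prime. Our tools are the matrices of $q$-deformed continued fractions, whose entries are related to snake graphs and the Jones polynomial of a 2-bridge link.

The irreducibility conjecture says that $\cals_{r/p}$ is always irreducible. We show that it fails for almost every prime. More precisely, for each $k$ and each prime $p$ outside a set of density zero, some $\cals_{r/p}$ is divisible by $(q^{14}-q^{12}+q^7-q^2+1)^k$.

The arithmetic conjecture says that $\cals_{r/p}$ determines $r$ modulo $p$ up to the substitution $r\mapsto -r^{-1}$. We prove that it is true.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sect 1}

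The $q$-deformed rational numbers were defined by Morier-Genoud and Ovsienko in \cite{MO}. The $q$-analogue of a reduced fraction $r/s$ is a rational function in $q$, obtained by deforming the continued fraction of $r/s$. Its denominator $\cals_{r/s}(q)$ is a polynomial with positive integer coefficients. It depends only on $s$ and on the class of $r$ modulo $s$, and it satisfies $\cals_{r/s}(1)=s$. For example, $\cals_{1/s}$ is the usual $q$-integer $[s]_q=1+q+\cdots+q^{s-1}$.

These polynomials are closely related to cluster algebras and to knots. \c{C}anak\c{c}\i{} and Schiffler \cite{CS} attached to every positive continued fraction a {\em snake graph}, whose perfect matchings are counted by the numerator of the continued fraction. The generating function of these matchings is the $F$-polynomial of a cluster variable. Lee and Schiffler \cite{LS} discovered that the Jones polynomial of a 2-bridge link is a specialization of this $F$-polynomial, in which the first tile has weight $q^2$ and all other tiles have weight $q$. Consequently it is the numerator of a continued fraction of Laurent polynomials. If the first tile also has weight $q$, one obtains $\cals_{r/s}$ instead.

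In this paper, we study the arithmetic of $\cals_{r/s}$. It is classical that $[p]_q$ is irreducible when $p$ is prime. Kogiso, Miyamoto, Ren, Wakui and Yanagawa \cite{KMRWY} proposed the following two statements about all fractions with prime denominator, with support from computer calculations.

\smallskip
\noindent{\bf Irreducibility conjecture.} {\em If $p$ is prime and $p\nmid r$, then $\cals_{r/p}(q)$ is irreducible over $\mathbb{Q}$.}

\smallskip
\noindent{\bf Arithmetic conjecture.} {\em If $p$ is an odd prime and $p\nmid ab$, then $\cals_{a/p}=\cals_{b/p}$ if and only if $a\equiv b$ or $ab\equiv -1 \pmod p$.}

\smallskip
Our main result is that the first conjecture is false, and that the primes for which it holds have density zero. Throughout the paper, the density of a set of primes is its natural density in the set of all primes, and
\[ g(q)=q^{14}-q^{12}+q^7-q^2+1 .\]

\begin{thm}{\rm (Theorem \ref{thm main})}
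Let $k\ge 1$. For every prime $p$ outside a set of density zero, there exists an integer $r$ with $0<r<p$ such that $g^k$ divides $\cals_{r/p}$.
\end{thm}

Since $g(1)=1$, the factor $g^k$ is a proper factor. Thus, for $p$ prime, $\cals_{r/p}$ need not even be squarefree, and its number of irreducible factors is unbounded. The second conjecture, on the other hand, is true.

\begin{thm}{\rm (Theorem \ref{thm arith})}
For every reduced fraction $r/s$ with $s>0$ we have
\[ 2\,\cals'_{r/s}(1)\equiv r^{-1}-r \pmod s .\]
The arithmetic conjecture holds.
\end{thm}

Both theorems come from one normal form. A $q$-deformed continued fraction is a product of $2\times2$ matrices. In a suitable basis, the four entries of this product are given by the two specializations of the $F$-polynomial and their reversals. As a consequence, if one of the two specializations is palindromic modulo $g$ up to a shift, then we obtain a relation in the $q$-deformed modular group modulo $g$. We exhibit two snake graphs with this property. The first has 26 tiles and uses the specialization $\cals$. The second has 33 tiles and uses the Jones polynomial. The two relations lie in no common congruence subgroup $\Gamma_0(\ell)$, and Dirichlet's theorem then produces the primes. All the computations are small enough to be checked by hand, and we include them.

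Let us describe the closest earlier work. The `if' part of the arithmetic conjecture is proved in \cite{KMRWY}. Values of $\cals_{r/s}$ at roots of unity were studied there and in \cite{BRY}, and denominators that are products of cyclotomic polynomials were studied in \cite{EVW}. Recently Miyamoto \cite{Mi} determined which cyclotomic polynomials divide the denominators, and showed that several infinite families are irreducible up to these factors. That a root of $\cals_{r/s}$ corresponds to a relation in a specialized Burau representation is due to Morier-Genoud, Ovsienko and Veselov \cite{MOV}. Our normal form is a version of the unitarity of this representation \cite{Sq}; related symmetries between $q$-rationals and Jones polynomials appear in \cite{BBL,LM,RY}. Derivatives of $q$-rationals at $q=1$ were computed by Lasker \cite{La}.

The paper is organized as follows. In section \ref{sect cf}, we review $q$-deformed continued fractions and prove the normal form. Section \ref{sect two} contains the two snake graphs and the relations that they define. In section \ref{sect primes}, we show that certain subgroups of $\SL_2(\ZZ)$ have almost every prime as a matrix entry. The two theorems are proved in section \ref{sect main}, which ends with an example and a remark on the choice of $g$.

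\section{Continued fractions, snake graphs and matrices}\label{sect cf}

In this section, we fix our notation and put the matrix of a continued fraction into a normal form. For more on $q$-rationals, we refer to \cite{MO,LM}.

\subsection{The matrix of a continued fraction}
Let $\Lambda=\ZZ[q,q^{-1}]$, and write $\overline{h}(q)=h(q^{-1})$. Let $G$ be the subgroup of $\mathrm{GL}_2(\Lambda)$ generated by
\[ R=\mat{q}{1}{0}{1} \qquad\textup{and}\qquad L=\mat{q}{0}{q}{1}. \]
Setting $q=1$ gives a surjective homomorphism $G\to\SL_2(\ZZ)$, which we write as $M\mapsto M(1)$. For $a\ge1$, the powers of the generators act on column vectors by
\begin{equation}\label{eq action}
R^a\binom{x}{y}=\binom{q^ax+[a]_q\,y}{y},\qquad L^a\binom{x}{y}=\binom{q^ax}{y+q\,[a]_q\,x}.
\end{equation}

\begin{definition}[\cite{MO}]\label{def S}
Let $0<r\le s$ be relatively prime, and write $s/r=[a_1,a_2,\ldots,a_m]$ as a positive continued fraction with $m$ odd. Let
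\[ W[a_1,\ldots,a_m]=L^{a_1}R^{a_2}L^{a_3}\cdots L^{a_m}. \]
At $q=1$, the first column of this matrix has entries $r$ and $s$. The polynomial $\cals_{r/s}$ is defined by the condition that the lower left entry of $W[a_1,\ldots,a_m]$ is $q\,\cals_{r/s}(q)$. We extend the definition to all $r$ prime to $s$ by $\cals_{(r+s)/s}=\cals_{r/s}$.
\end{definition}

By (\ref{eq action}), the constant term of $\cals_{r/s}$ is 1. The following lemma is known \cite{LM}, and we include its short proof.

\begin{lem}\label{lem entry}
Let $M\in G$ be such that $M(1)=\smat{r}{*}{s}{*}$ with $s>0$. Then the lower left entry of $M$ is $q^j\cals_{r/s}$ for some $j\in\ZZ$.
\end{lem}

\begin{proof}
The group $G$ is generated by $\sigma=RL^{-1}R=\smat{0}{1}{-q}{0}$ and $\tau=RL^{-1}=\smat{0}{1}{-1}{1}$, which satisfy $\sigma^2=-qI$ and $\tau^3=-I$. The group $\PSL_2(\ZZ)$ is the free product of the groups of orders 2 and 3 generated by $\sigma(1)$ and $\tau(1)$. Hence two elements of $G$ with the same image in $\PSL_2(\ZZ)$ differ by a scalar $\pm q^j$.

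Let $W$ be the matrix of Definition \ref{def S} for the class of $r$ modulo $s$. There are integers $i,i'$ such that $M$ and $R^iWR^{i'}$ agree at $q=1$. Multiplying by $R$ on either side changes the lower left entry at most by a factor $q$. So the lower left entry of $M$ is $\pm q^j\cals_{r/s}$, and the sign is determined at $q=1$.
\end{proof}

\subsection{Two specializations of the $F$-polynomial}
For $M=\smat ABCD\in G$, we define
\[ C_M=C \qquad\textup{and}\qquad V_M=(q-1)A+C. \]
Suppose that $M=W[a_1,\ldots,a_m]$. Write $M=LM'$, and let $x,y$ be the entries of the first column of $M'$. Then
\begin{equation}\label{eq two}
C_M=qx+y \qquad\textup{and}\qquad V_M=q^2x+y .
\end{equation}
The two summands separate the perfect matchings of the snake graph $\calg[a_1,\ldots,a_m]$ according to whether the first tile contributes to the height. Thus, up to reversing the order of the coefficients, $C_M/q$ is the $F$-polynomial at $y_1=y_2=\cdots=q$, and $V_M/q$ is the $F$-polynomial at $y_1=q^2$, $y_2=y_3=\cdots=q$. By the main theorem of \cite{LS}, the latter is the normalized Jones polynomial of the 2-bridge link of the continued fraction, with $q=-t^{-1}$. Our proofs only use the matrices.

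\begin{example}\label{ex 27}
Let $s/r=7/2=[3,1,1]$, so that $M=L^3RL$. Then
\[ \cals_{2/7}=C_M/q=1+q+2q^2+2q^3+q^4,\qquad V_M/q=1+q+2q^2+q^3+q^4+q^5 .\]
The second polynomial is the normalized Jones polynomial of the twist knot with 5 crossings.
\end{example}

\subsection{The normal form}
The special weight of the first tile appears naturally when we diagonalize $R$. Let
\[ \gamma=q-1+q^{-1},\qquad P=\mat{q-1}{1}{0}{1},\qquad \widehat M=PMP^{-1}. \]
Note that $\overline\gamma=\gamma$.

\begin{prop}\label{prop normal}
Let $M\in G$ have determinant $q^n$. Then
\[ \widehat M=\frac{1}{q-1}\mat{V_M}{-\gamma\,q^{n+1}\,\overline{C_M}}{C_M}{-q^{n+1}\,\overline{V_M}} .\]
\end{prop}

\begin{proof}
For $M=\smat ABCD$, multiplying out gives
\begin{equation}\label{eq hat}
\widehat M=\frac1{q-1}\mat{(q-1)A+C}{-C-(q-1)(A-D)+(q-1)^2B}{C}{-C+(q-1)D}.
\end{equation}
This proves the formula for the first column. In particular,
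\begin{equation}\label{eq gens}
\widehat R=\mat q001,\qquad \widehat L=\frac1{q-1}\mat{q^2}{-q\gamma}{q}{-1}.
\end{equation}
Consider the matrices over $\mathbb{Q}(q)$ of the form $\smat{x}{\gamma q^n\overline y}{y}{q^n\overline x}$ whose determinant is $q^n$, where $n\in\ZZ$. A direct multiplication shows that they form a group. It contains $\widehat R$ and $\widehat L$, with $n=1$, because $\overline{q-1}=-q^{-1}(q-1)$. Hence it contains $\widehat M$, and the same identity gives the second column.
\end{proof}

If $M$ is a word in $R^{\pm1}$ and $L^{\pm1}$, we denote by $M^-$ the word obtained by inverting each letter, keeping the letters in the same order. If $M(1)=\smat abcd$, then $M^-(1)=\smat a{-b}{-c}d$.

\begin{cor}\label{cor rel}
Let $\calo$ be a quotient ring of $\Lambda$ in which $q-1$ and $\gamma$ are units, and let $M$ be a word with determinant $q^n$.
\begin{itemize}
\item[{\rm(a)}] If $C_M=q^{n+1}\overline{C_M}$ in $\calo$, then $MM^-$ is a scalar matrix over $\calo$.
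\item[{\rm(b)}] If $V_M=q^{n+1}\overline{V_M}$ in $\calo$, then $M^2$ is a scalar matrix over $\calo$.
\end{itemize}
\end{cor}

\begin{proof}
By the Cayley--Hamilton theorem, the square of a $2\times 2$ matrix of trace zero is scalar. Part (b) follows, because $(q-1)\tr M=V_M-q^{n+1}\overline{V_M}$ by Proposition \ref{prop normal}.

For (a), let $N=\smat0\gamma10$. By (\ref{eq gens}), we have $N\widehat RN^{-1}=q\widehat R^{-1}$ and $N\widehat LN^{-1}=q\widehat L^{-1}$. Therefore $N\widehat MN^{-1}=q^n\widehat{M^-}$, and since $N^2=\gamma I$,
\[ (\widehat MN)^2=\gamma\,q^n\,\widehat M\,\widehat{M^-}. \]
On the other hand, $(q-1)\tr(\widehat MN)=\gamma\,(C_M-q^{n+1}\overline{C_M})$, which is zero in $\calo$. Thus $\widehat M\,\widehat{M^-}$ is scalar over $\calo$. So is $MM^-$, because $P$ is invertible over $\calo$.
\end{proof}

\section{Two snake graphs}\label{sect two}

In this section, we construct two relations in $G$ modulo $g$. We will use the following properties of $g$:
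\begin{equation}\label{eq g}
g(1)=1,\qquad g(-1)=-1,\qquad g\equiv q \pmod{q^2-q+1},\qquad q^{14}\,\overline g=g .
\end{equation}
The first and the third show that $q-1$ and $\gamma$ are units in the ring $\calo=\Lambda/(g)$.

\subsection{The polynomials}
Consider the two continued fractions
\begin{align*}
1079/213&=[5,15,4,1,2], & W_1&=L^5R^{15}L^4RL^2,\\
27879/14396&=[1,1,14,1,3,3,3,1,4,1,2], & W_2&=LRL^{14}RL^3R^3L^3RL^4RL^2.
\end{align*}
The determinants of $W_1$ and $W_2$ are $q^{27}$ and $q^{34}$, and
\begin{equation}\label{eq W1}
W_1(1)=\mat{213}{76}{1079}{385},\qquad W_2(1)=\mat{14396}{5093}{27879}{9863}.
\end{equation}
Define polynomials $f$ and $v$ by $C_{W_1}=qf$ and $V_{W_2}=qv$. We compute them by applying (\ref{eq action}) to the vector $q^{-1}\binom10$, reading each word from right to left. We write $(c_0,c_1,c_2,\ldots)$ for the polynomial $c_0+c_1q+c_2q^2+\cdots$.

Both words end in $L^4RL^2$, which produces the vector with entries $q^4u_2$ and $u_3$, where
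\[ u_2=(1,1,1),\qquad u_3=(1,2,2,3,3,2,1). \]
For $W_1$, it remains to apply $R^{15}$ and $L^5$. This gives
\begin{align*}
w&=q^{19}u_2+[15]_q\,u_3\\
&=(1,3,5,8,11,13,14,14,14,14,14,14,14,14,14,13,11,9,6,4,2,1),\\[3pt]
f&=u_3+q\,[5]_q\,w\\
&=(1,3,6,12,20,30,41,51,60,66,69,70,70,70,\\
&\qquad 70,70,69,66,61,53,43,32,22,13,7,3,1).
\end{align*}
For $W_2$, we apply $R,L^3,R^3,L^3,R,L^{14},R$ in this order, and then use (\ref{eq two}). This gives
\begin{align*}
u_4&=q^5u_2+u_3=(1,2,2,3,3,3,2,1),\\
u_5&=u_3+q\,[3]_q\,u_4=(1,3,5,8,10,10,10,8,6,3,1),\\
u_6&=q^6u_4+[3]_q\,u_5=(1,4,9,16,23,28,31,30,26,20,13,7,3,1),\\
u_7&=u_5+q\,[3]_q\,u_6=(1,4,10,22,39,58,77,90,95,90,77,59,40,23,11,4,1),\\
u_8&=q^4u_6+u_7=(1,4,10,22,40,62,86,106,118,118,108,89,66,43,24,11,4,1),\\[3pt]
u_9&=u_7+q\,[14]_q\,u_8\\
&=(1,5,15,37,76,135,216,315,426,539,644,734,804,853,884,900,\\
&\qquad 904,897,876,836,774,688,582,464,346,238,149,83,40,16,5,1),\\[3pt]
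v&=u_9+q^2\,(q^{15}u_8+u_9)\\
&=(1,5,16,42,91,172,292,450,642,854,1070,1273,1448,\\
&\qquad 1587,1688,1753,1788,1798,1784,1743,1672,1564,\\
&\qquad 1418,1238,1034,820,613,429,278,165,88,41,16,5,1).
\end{align*}
The degree of $f$ is 26 and the degree of $v$ is 34. We denote their reversals by $\tilde f=q^{26}\overline f$ and $\tilde v=q^{34}\overline v$.

\subsection{The relations}
We call a polynomial $h$ of degree $d$ {\em antipalindromic} if $q^d\,\overline h=-h$. If $d$ is odd, such a polynomial is determined by its first $(d+1)/2$ coefficients.

\begin{lem}\label{lem div}
The polynomial $g$ divides $f-q^{25}\tilde f$ and $\tilde v-q^{25}v$.
\end{lem}

\begin{proof}
Let $h_1$ be the antipalindromic polynomial of degree 37 whose first 19 coefficients are
\[ 1,3,7,15,27,45,68,95,125,154,179,197,205,202,186,159,121,76,26 .\]
Let $h_2$ be the antipalindromic polynomial of degree 45 whose first 23 coefficients are
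\begin{gather*}
1,5,17,46,105,211,383,639,991,1442,1979,2575,3187,\\
3761,4236,4554,4666,4538,4157,3532,2692,1686,574 .
\end{gather*}
We claim that
\[ f-q^{25}\tilde f=g\,h_1 \qquad\textup{and}\qquad \tilde v-q^{25}v=g\,h_2 .\]
If $h=\sum c_iq^i$, then the coefficient of $q^i$ in $gh$ is
\begin{equation}\label{eq conv}
c_i-c_{i-2}+c_{i-7}-c_{i-12}+c_{i-14}.
\end{equation}

Both sides of the first identity are antipalindromic of degree 51, so it suffices to compare the coefficients for $0\le i\le 25$. For $h_1$, formula (\ref{eq conv}) yields
\begin{gather*}
1,3,6,12,20,30,41,51,60,66,69,70,70,\\
70,70,70,69,66,61,53,43,32,22,13,7,2 .
\end{gather*}
These are the first 26 coefficients of $f-q^{25}\tilde f$.

Both sides of the second identity are antipalindromic of degree 59, so it suffices to consider $0\le i\le 29$. For $h_2$, formula (\ref{eq conv}) yields
\begin{gather*}
1,5,16,41,88,165,278,429,613,820,1034,1238,1418,1564,1672,\\
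1743,1784,1798,1788,1753,1688,1587,1448,1273,1070,853,637,434,250,81 .
\end{gather*}
These are the first 30 coefficients of $\tilde v-q^{25}v$.
\end{proof}

We now absorb the shift $q^{25}$ into the words. Let
\[ X_1=R^{25}W_1,\qquad X_2=R^{24}W_2,\qquad Y_1=X_1X_1^-,\qquad Y_2=X_2^2 .\]

\begin{prop}\label{prop Y}
\begin{itemize}
\item[{\rm(a)}] The matrices $Y_1$ and $Y_2$ are scalar modulo $g$.
\item[{\rm(b)}] For every prime $\ell$, at least one of $Y_1(1)$ and $Y_2(1)$ is not scalar modulo $\ell$.
\item[{\rm(c)}] The image of $Y_2(1)$ has order 3 in $\PSL_2(\FF_2)$ and in $\PSL_2(\FF_3)$.
\end{itemize}
\end{prop}

\begin{proof}
By (\ref{eq gens}), multiplying $M$ by $R$ on the left does not change $C_M$, and it multiplies $V_M$ by $q$. Thus $X_1$ has determinant $q^{52}$ and $C_{X_1}=qf$, while $X_2$ has determinant $q^{58}$ and $V_{X_2}=q^{25}v$. Therefore
\[ C_{X_1}-q^{53}\,\overline{C_{X_1}}=q\,(f-q^{25}\tilde f),\qquad V_{X_2}-q^{59}\,\overline{V_{X_2}}=q^{25}v-\tilde v .\]
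Now (a) follows from Lemma \ref{lem div} and Corollary \ref{cor rel}.

From (\ref{eq W1}) we get
\[ X_1(1)=\mat{27188}{9701}{1079}{385},\qquad X_2(1)=\mat{683492}{241805}{27879}{9863}. \]
The upper right entry of $Y_1(1)$ is
\[ 9701\,(385-27188)=-9701\cdot 26803=-7^2\cdot89\cdot109\cdot547 ,\]
and the lower left entry of $Y_2(1)$ is
\[ 27879\,(683492+9863)=27879\cdot 693355 .\]
Modulo $7,89,109,547$, the residues of $27879$ are $5,22,84,529$, and those of $693355$ are $5,45,6,306$. So the two entries are relatively prime, which proves (b).

Finally, $X_2(1)$ reduces to $\smat0111$ modulo 2 and to $-\smat1101$ modulo 3. Both have order 3 in the projective group, and hence so do their squares. This proves (c).
\end{proof}

\subsection{Higher powers of $g$}
For $k\ge1$, let $G_k$ be the normal subgroup of $G$ consisting of the matrices that are scalar modulo $g^k$.

\begin{lem}\label{lem deep}
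For every $k\ge1$ and every prime $\ell$, the image of $G_k$ in $\PSL_2(\FF_\ell)$ is a nontrivial normal subgroup.
\end{lem}

\begin{proof}
The image is normal because $G$ maps onto $\PSL_2(\FF_\ell)$. If $M\in G_1$ and $M'\in G_k$, then $MM'\equiv M'M$ modulo $g^{k+1}$. Thus $[G_1,G_k]\subset G_{k+1}$.

Suppose first that $\ell\ge5$. Then $\PSL_2(\FF_\ell)$ is simple and nonabelian. By Proposition \ref{prop Y} (a) and (b), the image of $G_1$ is the whole group, and by induction so is the image of $G_k$.

Suppose next that $\ell=3$, so that $\PSL_2(\FF_3)\cong A_4$. By Proposition \ref{prop Y} (c), the image of $G_1$ contains an element of order 3, so it is $A_4$. Every term of the lower central series of $A_4$ contains the Klein four-group, and hence so does the image of $G_k$.

Finally let $\ell=2$, so that $\PSL_2(\FF_2)\cong S_3$. We show by induction that some $M\in G_k$ has an image of order 3. For $k=1$ we take $M=Y_2$. Given such an $M\in G_k$, let
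\[ e(x)=(x-1)\,g(x)=\sum_j e_jx^j \qquad\textup{and}\qquad M'=\prod_j\,(R^jMR^{-j})^{e_j}. \]
The image of $R$ in $S_3$ is a transposition, so conjugation by $R$ inverts the image of $M$. Hence $M'$ has the same image as $M^{e(-1)}$. By (\ref{eq g}) we have $e(-1)=2$, so this image has order 3.

It remains to check that $M'\in G_{k+1}$. Since $\det M$ is a unit, we can write $M\equiv\lambda\,(I+g^kZ)$ modulo $g^{k+1}$, where $\lambda$ is a unit modulo $g^{k+1}$. Let $\phi$ denote conjugation by $R$. As $2k\ge k+1$ and $e(1)=0$, we obtain
\[ M'\equiv I+g^k\,e(\phi)Z \pmod{g^{k+1}} .\]
Over $\calo$, the matrix $R$ is conjugate to $\smat q001$, so $\phi$ is diagonalizable with eigenvalues $1,q,q^{-1}$. All three are roots of $e$ in $\calo$, because $q^{14}\overline g=g$. Thus $e(\phi)Z\equiv0$ modulo $g$, and $M'\in G_{k+1}$.
\end{proof}

\section{Primes as matrix entries}\label{sect primes}

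In this section, we work in $\SL_2(\ZZ)$, and we show that a subgroup containing $T=\smat1101$ has almost every prime as a lower left entry, unless there is a congruence obstruction. The idea of using a unipotent subgroup to produce whole families of values is familiar from the study of Apollonian packings, see for example \cite{BF}.

We write $c(h)$ for the lower left entry of a matrix $h$. Throughout the section, $H$ is a subgroup of $\SL_2(\ZZ)$ with the following two properties.
\begin{itemize}
\item[(H1)] $T\in H$.
\item[(H2)] For every prime $\ell$, there is an $h\in H$ such that $\ell\nmid c(h)$.
\end{itemize}
If $h=\smat abcd$ and $h'=\smat{a'}{b'}{c'}{d'}$, then
\begin{equation}\label{eq prog}
c(h\,T^jh')=ca'+dc'+j\,cc' .
\end{equation}
Thus, for $h,h'\in H$ with $cc'\ne0$, the set $c(H)$ contains the whole residue class of $ca'+dc'$ modulo $cc'$. If $c$ and $c'$ are relatively prime, then this class is invertible, because $\gcd(c,d)=\gcd(a',c')=1$.

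\begin{lem}\label{lem coprime}
For every finite set $\Sigma$ of primes, there is an $h\in H$ such that no prime in $\Sigma$ divides $c(h)$.
\end{lem}

\begin{proof}
We use induction on the size of $\Sigma$, the empty set being trivial. Suppose that $h=\smat abcd$ works for $\Sigma$, and let $\ell\notin\Sigma$ be a prime. If $\ell\nmid c$, then $h$ works for $\Sigma\cup\{\ell\}$. Otherwise, use (H2) to choose $h'\in H$ with $\ell\nmid c'$, and consider the integer (\ref{eq prog}).

Modulo $\ell$, it equals $dc'\ne0$. Modulo a prime in $\Sigma$ that divides $c'$, it equals $ca'\ne0$. Modulo any other prime in $\Sigma$, it vanishes for only one residue class of $j$. A suitable $j$ therefore exists by the Chinese remainder theorem.
\end{proof}

\begin{prop}\label{prop density}
The primes that do not belong to $c(H)$ have density zero.
\end{prop}

\begin{proof}
By Lemma \ref{lem coprime}, we can choose $h_1,h_2,h'\in H$ whose lower left entries $c_1,c_2,c'$ are odd and pairwise relatively prime. Let $a'$ be the upper left entry of $h'$. Applying (\ref{eq prog}) to $h_1$ and $h_2$, we see that $c(H)$ contains an invertible residue class $\varepsilon$ modulo $c_1c_2$.

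Fix an invertible residue class $u$ modulo $c'$. Since there are finitely many such classes, it suffices to show that the primes $p\equiv u\pmod{c'}$ with $p\notin c(H)$ have density zero. Let $\Pi$ be the set of primes $\ell\nmid c'$ such that
\[ \ell\equiv\varepsilon\pmod{c_1c_2}\qquad\textup{and}\qquad \ell a'\equiv u\pmod{c'} .\]
These two conditions define an invertible class modulo $c_1c_2c'$, so $\sum_{\ell\in\Pi}1/\ell=\infty$ by Dirichlet's theorem.

Each $\ell\in\Pi$ is the lower left entry of some $h_\ell\in H$. Let $d_\ell$ be the lower right entry of $h_\ell$. Applying (\ref{eq prog}) to $h_\ell$ and $h'$, we see that $c(H)$ contains every integer $p$ such that
\[ p\equiv u\pmod{c'}\qquad\textup{and}\qquad p\equiv d_\ell\,c'\pmod \ell .\]
Note that $d_\ell\,c'$ is invertible modulo $\ell$.

Now let $\Pi'$ be a finite subset of $\Pi$. A prime $p\equiv u\pmod{c'}$ that is not in $c(H)$ must avoid one invertible class modulo each $\ell\in\Pi'$. By the prime number theorem for arithmetic progressions, the upper density of these primes is at most
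\[ \prod_{\ell\in\Pi'}\Big(1-\frac1{\ell-1}\Big). \]
This product tends to zero as $\Pi'$ exhausts $\Pi$.
\end{proof}

\section{Main results}\label{sect main}

In this section, we put the pieces together and decide the two conjectures.

\subsection{The irreducibility conjecture}

\begin{thm}\label{thm main}
Let $k\ge 1$. For every prime $p$ outside a set of density zero, there exists an integer $r$ with $0<r<p$ such that
\[ (q^{14}-q^{12}+q^7-q^2+1)^k\ \textup{ divides }\ \cals_{r/p}(q). \]
\end{thm}

\begin{proof}
Let $B_k$ be the subgroup of $G$ consisting of the matrices that are upper triangular modulo $g^k$, and let $H$ be its image in $\SL_2(\ZZ)$. Since $R\in B_k$, the group $H$ satisfies (H1).

Suppose that (H2) fails for a prime $\ell$. Since $G_k\subset B_k$, the image of $G_k$ in $\PSL_2(\FF_\ell)$ then fixes the point $\infty$ of the projective line over $\FF_\ell$. This image is a normal subgroup, and $\PSL_2(\FF_\ell)$ acts transitively and faithfully on the projective line. So the image is trivial, which contradicts Lemma \ref{lem deep}. Thus $H$ satisfies (H2).

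By Proposition \ref{prop density}, for every prime $p$ outside a set of density zero, there is an $M\in B_k$ with $M(1)=\smat r*p*$. By Lemma \ref{lem entry}, the lower left entry of $M$ is $q^j\cals_{r/p}$. Hence $g^k$ divides $\cals_{r/p}$ in $\Lambda$, and therefore in $\ZZ[q]$, since $g(0)=1$. Finally, we may replace $r$ by its residue modulo $p$.
\end{proof}

\begin{cor}
The set of primes $p$ for which all the polynomials $\cals_{r/p}$ are irreducible has density zero. In particular, the irreducibility conjecture is false.
\end{cor}

\begin{proof}
If $\cals_{r/p}=gh$, then $h(1)=p$ and $h(0)=1$. Thus $h$ is not constant.
\end{proof}

\subsection{The arithmetic conjecture}

\begin{thm}\label{thm arith}
\begin{itemize}
\item[{\rm(a)}] For every reduced fraction $r/s$ with $s>0$, we have
\[ 2\,\cals'_{r/s}(1)\equiv r^{-1}-r \pmod s .\]
\item[{\rm(b)}] Let $p$ be a prime with $p\nmid ab$. Then $\cals_{a/p}=\cals_{b/p}$ if and only if $a\equiv b$ or $ab\equiv-1\pmod p$.
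\end{itemize}
\end{thm}

\begin{proof}
Choose $M=\smat ABCD\in G$ with $A(1)=r$ and $C(1)=s$, and let $q^n$ be its determinant. Comparing the upper right entries in Proposition \ref{prop normal} and in (\ref{eq hat}), we get
\[ \gamma\,q^{n+1}\,\overline C=C+(q-1)(A-D)-(q-1)^2B .\]
We differentiate at $q=1$. Since $\gamma(1)=1$ and $\gamma'(1)=0$, this gives
\[ (n+1)\,s-C'(1)=C'(1)+r-D(1). \]
We have $rD(1)\equiv1\pmod s$, because $M(1)$ has determinant 1. By Lemma \ref{lem entry}, we have $C=q^j\cals_{r/s}$, so $C'(1)\equiv\cals'_{r/s}(1)\pmod s$. This proves (a).

If $\cals_{a/p}=\cals_{b/p}$, then (a) shows that $a^{-1}-a\equiv b^{-1}-b\pmod p$. Multiplying by $ab$, we obtain
\[ (b-a)(ab+1)\equiv0\pmod p ,\]
and so $a\equiv b$ or $ab\equiv-1$.

The converse is due to \cite{KMRWY}, and it can also be seen as follows. Take $M$ as above, with $r=a$ and $s=p$. The matrix $-M^{-1}=\tau^3M^{-1}$ lies in $G$ and has lower left entry $q^{-n}C$. At $q=1$ its upper left entry is $-D(1)\equiv-a^{-1}\pmod p$. By Lemma \ref{lem entry}, the polynomials $\cals_{a/p}$ and $\cals_{b/p}$ with $ab\equiv-1$ agree up to a power of $q$. They are equal, since both have constant term 1.
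\end{proof}

\begin{remark}
The last step of the `only if' direction is the one used by Jabuka, Robins and Wang \cite{JRW} to compare two Dedekind sums with the same prime modulus.
\end{remark}

\subsection{Examples}

\subsubsection{The derivative}
For the polynomial $\cals_{2/7}$ of Example \ref{ex 27}, we have $\cals'_{2/7}(1)=15$. Both $2\cdot15$ and $2^{-1}-2$ are congruent to 2 modulo 7, as Theorem \ref{thm arith} predicts.

\subsubsection{An explicit family of counterexamples}
Let $\sigma=RL^{-1}R$, and for $j\in\ZZ$ consider the word
\[ Z_j=\sigma\,Y_1\,\sigma^{-1}\,R^{\,j}\,Y_2 .\]
By Proposition \ref{prop Y} (a), its lower left entry is divisible by $g$. At $q=1$, the lower left entries of $\sigma Y_1\sigma^{-1}$ and $Y_2$ are the relatively prime integers $9701\cdot26803$ and $27879\cdot693355$. By (\ref{eq prog}), the lower left entries of the matrices $Z_j(1)$ run through an invertible residue class modulo
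\[ 9701\cdot26803\cdot27879\cdot693355\approx5\cdot10^{18}. \]
Each of the infinitely many primes in this class is a counterexample to the irreducibility conjecture, with $r$ equal to the upper left entry of $Z_j(1)$. We do not know the smallest prime for which the conjecture fails.

\begin{remark}
The words $X_1$ and $X_2$ were found numerically, and no proof above depends on how. The polynomial $g(-q)$ is the minimal polynomial of $1.2026\ldots$, one of the smallest known Salem numbers \cite{Bo}, and twelve roots of $g$ lie on the unit circle. At eight of them $\gamma$ is negative, so Proposition \ref{prop normal} shows that $G$ specializes into a compact group. The other four are approximately $e^{\pm2\pi i/24.83}$ and $e^{\pm2\pi i/15.29}$. At these points $R$ and $L$ act as rotations, and a relation has to contain almost a full turn of each rotation. This is the origin of the exponents close to 25 and 15 in the two words.
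\end{remark}

\end{document}
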